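\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Roman{subsection}}

\title{All first order Nieh-Yan-like invariants and a Lovelock theorem\\ for gravity with torsion and nonmetricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
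\end{center}

We find, in every dimension, all the topological terms that are smooth functions of curvature, torsion and nonmetricity. We do not assume polynomial dependence and we allow the Hodge operator. These terms form a finite-dimensional space, whose dimension we give by a closed generating function. In four dimensions there are exactly three without nonmetricity and exactly five with it, and the Nieh-Yan-like form $d(e^I\wedge\star T_I)$ is not among them. The same method gives a Lovelock theorem. If the equations for the coframe and the connection are smooth functions of the three field strengths and obey the two Noether identities, then they come from a Lagrangian. That Lagrangian is the sum of a wedge polynomial, a Chern-Simons form and an arbitrary function of the nonmetricity.

\section{Introduction}

When the coframe and the connection are varied independently, several four-forms can be added to the gravitational action without changing the field equations. The classical ones are the Euler form, the Pontryagin form and the form of Nieh and Yan \citep{NY}. Pollari \citep{Pollari} added $d(e^I\wedge\star T_I)$ to this list and showed that it is the divergence of the trace of the torsion, a term also familiar from teleparallel gravity \citep{BH}. He argued that, in contrast with the classical terms, it cannot be expressed through the curvature and the torsion of the independent connection. This raises the question of which topological terms can be so expressed.

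Many examples are known. Mardones and Zanelli \citep{MZ} listed the Lagrangians that are wedge polynomials in the coframe, the torsion and the curvature, and higher-dimensional Nieh-Yan forms were studied in \citep{CZ}. Nieh \citep{Nieh18} and Montesinos and Gonzalez \citep{MG} gave further exact four-forms, some of which contain arbitrary functions. Terms with nonmetricity appear in \citep{HKMM,JJ}, and V\'azquez-Mozo \citep{VM} recently constructed a family of them in all even dimensions. The closest work is that of Mart\'inez, Rodr\'iguez and Rodr\'iguez-Ruiz \citep{MRR}, who extend the list of \citep{MZ} to nonmetricity and tabulate the terms up to eight dimensions. Both \citep{MZ} and \citep{MRR} postulate a wedge polynomial without Hodge duals, and the authors of \citep{MRR} describe their extension of Lovelock's theorem \citep{Lovelock} as incomplete. On the other side, the cohomological theorems of \citep{Anderson,BBH} classify topological terms modulo differentials of covariant forms. That quotient discards the Nieh-Yan form and all its relatives, so it does not answer our question.

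Here we remove the postulate. We show that a topological function of the field strengths must be a wedge polynomial, we determine which wedge polynomials occur, and we count them in all dimensions. We then classify the conserved field equations that are functions of the field strengths, without assuming an action. Some of our tools are classical. The antisymmetry argument of Lemma \ref{lem:key} comes from the theory of null Lagrangians \citep{BCO,Wald}; see \citep{CMR} for pure gauge fields. The algebra $\W$ below is H.~Cartan's Weil algebra \citep{GS}. Whether conserved equations have an action is Takens' problem \citep{Takens}. It has a positive answer for Yang-Mills fields at low order \citep{MPV} and a negative one for metrics at high order \citep{NN}. Our Step 2 adapts the argument of Anderson and Pohjanpelto \citep{AP} for polynomial equations, and Step 1 supplies the polynomiality that it needs.

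The dimension is $n\ge2$, the flat metric $\eta_{IJ}$ has any signature, and the Lorentz group $H$ is the identity component of $O(\eta)$. The indices $\mu,\nu,\rho,\sigma$ refer to coordinates and $I,J,\dots$ to an orthonormal coframe $e^I$, with $\det e>0$ and volume form $\vol$. Everything is local. We write the connection as $\omega^I{}_J+Q^I{}_J$, with $\omega_{IJ}$ antisymmetric and $Q_{IJ}$ symmetric, so that $Q$ is half the usual nonmetricity. The symbol $D$ is the exterior covariant derivative of $\omega$. We treat together the \emph{Riemann-Cartan} case $Q=0$ and the \emph{metric-affine} case, where $Q$ is arbitrary. Wedge signs and flat indices are omitted in matrix products, so that $eQ\tau$ means $e_I\wedge Q^I{}_J\wedge\tau^J$.

Section II states the results. Section III proves them, first in a holonomic basis and then in an orthonormal one, and decomposes the resulting spaces. Section IV gives the general four-dimensional action. The generating functions are computed in Appendix A.

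\section{The complete set of terms}

For $Q=0$ and $n=4$ the Nieh-Yan form and the form of \citep{Pollari} are
\begin{equation}\label{eq:two}
d(e^I\wedge T_I)=T^I\wedge T_I-e_I\wedge e_J\wedge R^{IJ},\qquad
d(e^I\wedge\star T_I)\propto\bar\nabla_\mu T^\mu\,\vol ,
\end{equation}
where $T^\mu$ is the trace of the torsion and $\bar\nabla$ is the Levi-Civita connection. Both are exact, but only in the first do the derivatives of the torsion disappear. Exactness alone is a weak condition, since either primitive can be multiplied by an arbitrary invariant function of the torsion, as in \citep{MG}. We shall see that the disappearance of the derivatives is very restrictive.

Set
\begin{equation}
\tau=De,\qquad S=DQ,\qquad F=d\omega+\omega^2 .
\end{equation}
The torsion and curvature of the full connection are $T=\tau+Qe$ and $R=F+Q^2+S$. Since $S$ is the symmetric part of $R$, the data $(Q,T,R)$ and $(Q,\tau,S,F)$ are equivalent. We collect the fields as
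\begin{equation}
\theta^i=(e,Q),\quad \Theta^i=D\theta^i,\quad A^\alpha=(\theta^i,\omega^r),\quad G^\alpha=dA^\alpha,\quad \F^\alpha=(\Theta^i,F^r),
\end{equation}
where $r$ labels the generators $X_r$ of $H$. The difference $\F^\alpha-G^\alpha$ is quadratic in $A$ and vanishes for $\omega=0$.

We call a form \emph{algebraic} if its frame components are smooth $H$-equivariant functions of the frame components of $Q$, $T$ and $R$, defined for all their values. Hodge duals, inverse coframes and non-polynomial functions are all allowed. This is what we mean by a first order expression. As in \citep{Pollari}, we call an $n$-form \emph{topological} if its Euler-Lagrange expressions vanish identically.

Let $\W$ be the free graded commutative algebra on the symbols $A^\alpha$ of degree one and $G^\alpha$ of degree two, with $dA^\alpha=G^\alpha$ and $dG^\alpha=0$. It is also freely generated by $\omega,\theta,\F$. We use the subalgebras
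\begin{align*}
\B&=\{H\text{-invariant wedge polynomials in } e,Q,\tau,S,F\},\\
\Z&=\{\chi\in\B:\ d\chi=0\},\\
\Inv&=\{H\text{-invariant polynomials in }F\},
\end{align*}
with a superscript for the degree. On $\B$ the differential is computed from
\begin{equation}\label{eq:bianchi}
De=\tau,\quad DQ=S,\quad D\tau=Fe,\quad DS=FQ-QF,\quad DF=0 .
\end{equation}
Closedness is meant in $\W$, where forms of degree above $n$ are not set to zero. It is therefore a nontrivial condition in degrees $n$ and $n+1$. The algebra $\Inv$ is generated by the Pontryagin forms and, for even $n$, the Euler form.

\begin{theorem}\label{th:top}
\textup{(a)} Let $\chi$ be a Lorentz-invariant algebraic $p$-form with $p<n$. Then $d\chi$ is algebraic if and only if $\chi\in\B^p$.

\textup{(b)} A Lorentz-invariant algebraic $n$-form is topological if and only if it belongs to $\Z^n$.

\textup{(c)} In every degree, $\Z^k=d\B^{k-1}\oplus\Inv^k$.
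\end{theorem}

A system of \emph{algebraic field equations} is a set of algebraic $(n-1)$-forms $E_\alpha$ for which $\delta A^\alpha\wedge E_\alpha$ is Lorentz invariant. We call it \emph{conserved} if $\int\delta A^\alpha\wedge E_\alpha=0$, for all fields, whenever $\delta A$ is a compactly supported infinitesimal diffeomorphism or Lorentz transformation. After an integration by parts this gives the two Noether identities
\begin{align}
\partial_\sigma A^\alpha\wedge E_\alpha&=d(A^\alpha_\sigma E_\alpha),\label{eq:N1}\\
DE_r+(X_r\theta)^i\wedge E_i&=0 .\label{eq:N2}
\end{align}
They replace the symmetry and the vanishing divergence in Lovelock's theorem. They hold for every invariant action, of any order.

Metric-affine gravity also has a redundant equation for the frame metric. A variation $\delta g_{IJ}=2s_{IJ}$ is equivalent, after a change of frame, to $\delta e=se$, $\delta Q=-Ds$, $\delta\omega=-[Q,s]$. Up to algebraic terms the metric equation is thus $DE_Q$, where $E_Q$ is the equation of $Q$. We call a system \emph{strictly algebraic} if $DE_Q$ is algebraic too. In the Riemann-Cartan case this condition is empty.

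\begin{theorem}\label{th:love}
A system of algebraic field equations is conserved if and only if it is the Euler-Lagrange system of
\begin{equation}\label{eq:L}
L=\lambda+C+f(Q)\,\vol ,
\end{equation}
where $\lambda\in\B^n$, $C\in\W^n$ is a Chern-Simons form with $dC\in\Inv^{n+1}$, and $f$ is a smooth $H$-invariant function of the frame components of $Q$. The system is strictly algebraic if and only if one can take $f=0$. The map $\Omega\mapsto E_\alpha=\partial\Omega/\partial\F^\alpha$ is an isomorphism from $\Z^{n+1}$ onto the conserved strictly algebraic systems.
\end{theorem}

The form $C$ contributes only when $n\equiv3\pmod4$. To count the terms, define $B(t)=\sum_k b_kt^k$ in the two cases by
\begin{align}
B_{\rm RC}(t)&=\prod_{j\ge1}\frac{1+t^{2j+1}}{(1-t^{4j})^3},\label{eq:RC}\\
B_{\rm MA}(-x)&=\prod_{k\ge1}\frac{\exp\big(\gamma(x^k)/2k\big)}{\sqrt{(1-x^k)(1+2x^k)}},\qquad
\gamma(y)=\frac{y^2(1-y)}{1+2y}-\frac{y(1+2y+y^2-y^3)}{(1+y)(1+2y^2)},\label{eq:MA}
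\end{align}
and set
\begin{equation}\label{eq:z}
\sum_{k\ge0}z_kt^k=\frac1{1+t}\Big[\,tB(t)+\prod_{j\ge1}\frac1{1-t^{4j}}\Big].
\end{equation}
Let $\kappa_n=1$ for even $n$ and $\kappa_n=0$ for odd $n$. Let $\ell_n=\lfloor n/2\rfloor+1$ in the Riemann-Cartan case and $\ell_n=\binom{\lfloor n/2\rfloor+2}{2}$ in the metric-affine case.

\begin{theorem}\label{th:count}
The algebraic topological terms form a space of dimension $z_n+\kappa_n$. The conserved strictly algebraic systems form a space of dimension $z_{n+1}+\ell_n-\kappa_n$.
\end{theorem}

The first values are:
\begin{center}
\begin{tabular}{ll|ccccccc}
 & $n$ & 2&3&4&5&6&7&8\\\hline
Riemann-Cartan & topological terms &1&0&3&1&1&0&7\\
 & field equations &1&4&3&3&3&10&8\\\hline
metric-affine & topological terms &2&0&5&6&17&22&62\\
 & field equations &2&7&11&22&31&71&157
\end{tabular}
\end{center}

\section{Direct evaluation}

\subsection{Holonomic basis}

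At a point, the components $A^\alpha_\mu$ and $G^\alpha_{\mu\nu}$ are arbitrary, apart from the condition $\det e>0$, and they range over a connected domain. The symmetrized first derivatives and the second derivatives of $A$ are arbitrary as well. The coordinate components of an algebraic $p$-form $\Phi$ are functions of $(A,G)$. Covariance under dilations of the coordinates gives
\begin{equation}\label{eq:hom}
\Phi(sA,s^2G)=s^p\,\Phi(A,G),\qquad s>0 .
\end{equation}
Derivatives in $\W$ act from the left. At fixed $A$ we have $\partial/\partial G^\alpha=\partial/\partial\F^\alpha$.

\begin{lemma}\label{lem:W}
\textup{(a)} An element of $\W^k$, $k\le n$, that vanishes on all fields is zero.

\textup{(b)} A closed element of $\W$ of positive degree is exact. If it does not contain $G$, it is zero.

\textup{(c)} The Euler-Lagrange forms of $\lambda\in\W^n$ are $E_\alpha=\partial(d\lambda)/\partial G^\alpha$.
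\end{lemma}

\begin{proof}
(a) Consider the component along $dx^1\wedge\dots\wedge dx^k$, which is a polynomial in $A^\alpha_\mu$ and $G^\alpha_{\mu\nu}$. Its coefficient of
$A^{\alpha_1}_1\cdots A^{\alpha_p}_p\,G^{\beta_1}_{p+1,p+2}\cdots G^{\beta_j}_{k-1,k}$
is a nonzero multiple of the coefficient of $A^{\alpha_1}\cdots A^{\alpha_p}G^{\beta_1}\cdots G^{\beta_j}$ in the given element.

(b) We have $d=G^\alpha\,\partial/\partial A^\alpha$. Its anticommutator with $A^\alpha\,\partial/\partial G^\alpha$ counts the number of factors, which gives exactness. If $\Phi$ does not contain $G$, then $d\Phi=0$ forces every $\partial\Phi/\partial A^\alpha$ to vanish.

(c) An integration by parts gives
\begin{equation}\label{eq:var}
\delta\lambda=\delta A^\alpha\wedge\Big(\frac{\partial\lambda}{\partial A^\alpha}+d\frac{\partial\lambda}{\partial G^\alpha}\Big)+d\Big(\delta A^\alpha\wedge\frac{\partial\lambda}{\partial G^\alpha}\Big),
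\end{equation}
and the first bracket equals $\partial(d\lambda)/\partial G^\alpha$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\Phi$ be a $p$-form, $p<n$, whose components are smooth functions of $(A,G)$.

\textup{(a)} The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $d\Phi$ contains no second derivatives of $A$;
\item[\textup{(ii)}] for all covectors $k$ and $a^\alpha$, the form $k\wedge\Phi$ is unchanged by $G^\alpha\to G^\alpha+k\wedge a^\alpha$;
\item[\textup{(iii)}] $\Phi$ is a wedge polynomial in the $G^\alpha$ whose coefficients are forms depending only on $A$.
\end{itemize}

\textup{(b)} If $d\Phi$ is a function of $(A,G)$ alone and \eqref{eq:hom} holds, then $\Phi\in\W^p$.
\end{lemma}

\begin{proof}
(a) Add $k_\rho k_\mu a^\alpha_\nu$ to $\partial_\rho\partial_\mu A^\alpha_\nu$. Then $d\Phi$ changes by the derivative of $k\wedge\Phi$ in the direction $\delta G^\alpha=k\wedge a^\alpha$. Hence (i) implies (ii). Also (iii) implies (i), because $dG^\alpha=0$.

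Assume (ii), and let $\Phi^{\rho_1\dots\rho_m}$, $m=n-p\ge1$, be the dual of $\Phi$ with respect to the Levi-Civita symbol. Wedging with $k$ corresponds to contracting with $k_{\rho_1}$. So (ii) says that $\partial\Phi^{\rho_1\dots\rho_m}/\partial G^\alpha_{\mu\nu}$ is antisymmetric in $\rho_1,\mu$. It is already antisymmetric in the $\rho$'s and in $\mu,\nu$. Since derivatives commute, a derivative of any order with respect to $G$ changes sign when $\rho_1$ is exchanged with any other upper spacetime index. These transpositions generate all permutations, so the derivative is totally antisymmetric. At order $j$ it has $m+2j$ such indices, and so it vanishes for $2j>p$.

The Taylor expansion at $G=0$ therefore terminates. Its $j$th term is a totally antisymmetric tensor contracted with $j$ two-forms $G^\alpha$. This is dual to the wedge product of those two-forms with a $(p-2j)$-form, which proves (iii).

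(b) Adding $k_\mu k_\nu$ to $\partial_\mu A^\alpha_\nu$, for one value of $\alpha$, leaves $A$ and $G$ fixed. It must then leave $d\Phi$ fixed, so $\partial\Phi^{\rho_1\dots\rho_m}/\partial A^\alpha_\nu$ is antisymmetric in $\rho_1,\nu$. By the argument just given, every mixed derivative with respect to $A$ and $G$ is totally antisymmetric, and those of order greater than $p$ vanish. The domain is connected, so $\Phi$ is a polynomial. Expanding it at the origin, we obtain a sum of monomials of $\W$, each wedged with a form with constant components. By \eqref{eq:hom} only monomials of degree $p$ occur, and their coefficients are numbers.
\end{proof}

\paragraph{Topological terms.}
Let $L$ be an algebraic $n$-form and write $\delta L=\delta A^\alpha\wedge\Lambda_\alpha+\delta G^\alpha\wedge\Pi_\alpha$. It is topological if and only if $\Lambda_\alpha+d\Pi_\alpha=0$. In that case $d\Pi_\alpha$ is a function of $(A,G)$. Lemma \ref{lem:key}(b) gives $\Pi_\alpha\in\W^{n-2}$, and so $\Lambda_\alpha\in\W^{n-1}$. Differentiating \eqref{eq:hom} at $s=1$,
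\begin{equation}\label{eq:LinW}
nL=A^\alpha\wedge\Lambda_\alpha+2\,G^\alpha\wedge\Pi_\alpha\ \in\ \W^n .
\end{equation}
By Lemma \ref{lem:W}(a,c) the element $dL\in\W^{n+1}$ does not contain $G$. By Lemma \ref{lem:W}(b) it is zero.

\paragraph{Conserved equations.}
Let $E_\alpha$ be a conserved algebraic system, and define $E^\nu_\alpha$ by $dx^\nu\wedge E_\alpha=E_\alpha^\nu\,d^nx$. With $\J^\mu_\sigma=A^\alpha_\sigma E^\mu_\alpha$, the identity \eqref{eq:N1} reads
\begin{equation}\label{eq:N1c}
E^\nu_\beta\,\partial_\sigma A^\beta_\nu=\partial_\mu\J^\mu_\sigma .
\end{equation}

\emph{Step 1: $E_\beta$ is a wedge polynomial in $G$.} The left side of \eqref{eq:N1c} has no second derivatives. Apply Lemma \ref{lem:key}(a) to the form $A^\alpha_\sigma E_\alpha$, for each fixed $\sigma$. It shows that $k_\mu\J^\mu_\sigma$ is unchanged by $G^\alpha\to G^\alpha+k\wedge a^\alpha$. Now add $k_\mu k_\nu$ to $\partial_\mu A^\beta_\nu$ in \eqref{eq:N1c}, for one value of $\beta$. This gives
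\begin{equation}
k_\sigma\,(k_\nu E^\nu_\beta)=k_\nu\frac{\partial}{\partial A^\beta_\nu}\big(k_\mu\J^\mu_\sigma\big).
\end{equation}
The right side is unchanged by the same shifts of $G$, hence so is $k_\nu E^\nu_\beta$. Thus $E_\beta$ satisfies condition (ii) of Lemma \ref{lem:key}. It is a wedge polynomial in $G$, of degree at most $(n-1)/2$, with coefficients depending on $A$.

In particular, at fixed $A$ we have $\delta E_\beta=\delta G^\alpha\wedge\Pi_{\alpha\beta}$, where the $(n-3)$-forms $\Pi_{\alpha\beta}$ are again wedge polynomials in $G$. For $n=2$ they are zero.

\emph{Step 2: the Helmholtz conditions hold.} Write $M=(\alpha,\nu)$, $u^M=A^\alpha_\nu$ and $E_M=E^\nu_\alpha$, and denote derivatives of $u$ by subscripts. By \eqref{eq:N1c}, $E_Nu^N_\sigma$ is a divergence. Its Euler-Lagrange expression therefore vanishes, which gives
\begin{equation}\label{eq:HH}
\Hm_{MN}\,u^N_\sigma+\Hm^\mu_{MN}\,u^N_{\sigma\mu}=0,
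\end{equation}
where
\begin{equation}\label{eq:Helm}
\Hm_{MN}=\frac{\partial E_M}{\partial u^N}-\frac{\partial E_N}{\partial u^M}+\partial_\mu\frac{\partial E_N}{\partial u^M_\mu},\qquad
\Hm^\mu_{MN}=\frac{\partial E_M}{\partial u^N_\mu}+\frac{\partial E_N}{\partial u^M_\mu}.
\end{equation}
For $N=(\beta,\rho)$ the total derivative in $\Hm_{MN}$ is given by
\begin{equation}\label{eq:dPi}
\partial_\mu\frac{\partial E_N}{\partial u^M_\mu}\;d^nx=dx^\nu\wedge dx^\rho\wedge d\Pi_{\alpha\beta}.
\end{equation}
By Step 1 this has no second derivatives. So $\Hm_{MN}$ is a polynomial of degree at most $(n-1)/2$ in the first derivatives, with coefficients depending on $u$.

The two terms of \eqref{eq:HH} must now vanish separately. The choice $u^N_{\sigma\mu}=k_\sigma k_\mu v^N$ gives $\Hm^\mu_{MN}=0$. In the remaining identity $\Hm_{MN}u^N_\sigma=0$, fix $\sigma$, replace the vector $u_\sigma$ by $su_\sigma$, divide by $s$ and let $s\to0$. We find that $\Hm_{MN}$ vanishes at $u_\sigma=0$. As this holds for each $\sigma$, every monomial of $\Hm_{MN}$ contains a component of each of the $n$ vectors $u_\sigma$. The degree is less than $n$, so $\Hm_{MN}=0$.

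\emph{Step 3: the dependence on $A$.} By \eqref{eq:dPi}, the condition $\Hm_{MN}=0$ expresses $d\Pi_{\alpha\beta}$ as a function of $(A,G)$. The forms $\Pi_{\alpha\beta}$ satisfy \eqref{eq:hom} with $p=n-3$, so they lie in $\W^{n-3}$ by Lemma \ref{lem:key}(b). Hence
\begin{equation}\label{eq:split}
E_\beta(A,G)-E_\beta(A,0)=\int_0^1 G^\alpha\wedge\Pi_{\alpha\beta}(A,sG)\,ds\ \in\ \W^{n-1}.
\end{equation}
Evaluating $\Hm_{MN}=0$ where all first derivatives vanish, we also obtain
\begin{equation}\label{eq:sym}
\frac{\partial E_M}{\partial u^N}=\frac{\partial E_N}{\partial u^M}\qquad\text{at }G=0 .
\end{equation}

\subsection{Orthonormal basis}

We now use Lorentz covariance and pass to the variables $\omega,\theta,\F$. An algebraic form depends only on $\theta$ and $\F$. If it is Lorentz invariant and belongs to $\W^p$ with $p\le n$, then by Lemma \ref{lem:W}(a) its polynomial expression is free of $\omega$ and $H$-invariant. It therefore belongs to $\B^p$.

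Together with Lemma \ref{lem:key}(b), this shows that $\chi\in\B^p$ whenever $\chi$ and $d\chi$ are algebraic and Lorentz invariant. The converse follows from \eqref{eq:bianchi}, so Theorem \ref{th:top}(a) holds. Likewise \eqref{eq:LinW} and $dL=0$ show that an algebraic topological term lies in $\Z^n$. The converse is Lemma \ref{lem:W}(c), so Theorem \ref{th:top}(b) holds. We return to the conserved system.

\emph{Step 4: the function of the nonmetricity.} Setting $\omega=0$ in \eqref{eq:split} shows that $E_i(\theta,\F)-E_i(\theta,0)$ is a wedge polynomial in $\theta$ and $\F$. Define
\begin{equation}
L_0=\frac1n\,\theta^i\wedge E_i(\theta,0).
\end{equation}
This is an invariant algebraic $n$-form that depends only on $e$ and $Q$, so $L_0=f(Q)\,\vol$. The forms $E_i(\theta,0)$ are homogeneous of degree $n-1$ in $\theta$. With \eqref{eq:sym} at $\omega=0$, Euler's identity gives $\delta L_0=\delta\theta^i\wedge E_i(\theta,0)$.

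Let $E'$ be $E$ minus the Euler-Lagrange system of $L_0$. Then $E'_i\in\W^{n-1}$. Moreover $E'_r=E_r$, and by \eqref{eq:N2} $dE_r$ is a function of $(A,G)$. Lemma \ref{lem:key}(b) gives $E'_r\in\W^{n-1}$.

If the system is strictly algebraic, no subtraction is needed. In that case both $dE_r$ and $dE_Q$ are functions of $(A,G)$. The identity \eqref{eq:N1} can be written as
\[
A^\alpha_\sigma\,dE_\alpha=G^\alpha_{\sigma\nu}\,dx^\nu\wedge E_\alpha .
\]
Since $e$ is invertible, the differential of the coframe equation is a function of $(A,G)$ as well. All the $E_\alpha$ then lie in $\W^{n-1}$, and we take $f=0$ and $E'=E$.

\emph{Step 5: the Lagrangian.} We use the following standard result \citep[Theorem 5.92]{Olver}. A first order system, defined for all values of the fields and their derivatives, is variational if and only if the expressions \eqref{eq:Helm} vanish. A Lagrangian is then $\int_0^1u^ME_M[su]\,ds$.

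By Step 2 these expressions vanish for $E'$. They are polynomial, so they vanish for degenerate coframes too. Hence $E'$ has the Lagrangian
\begin{equation}
\lambda'=\int_0^1A^\alpha\wedge E'_\alpha(sA,sG)\,ds\ \in\ \W^n .
\end{equation}
Put $\Omega=d\lambda'$. By Lemma \ref{lem:W}(a,c), $E'_\alpha=\partial\Omega/\partial\F^\alpha$ in $\W$.

We claim that $\Omega\in\Z^{n+1}$. Let $\iota_r=\partial/\partial\omega^r$ at fixed $\theta$ and $\F$, and let $\mathcal L_r=d\iota_r+\iota_rd$. Evaluation on the generators shows that $\mathcal L_r$ is the action of $-X_r$ on $\W$. The covariance of $E'$ says that $\partial(\mathcal L_r\Omega)/\partial\F^\alpha=0$. Since $\mathcal L_r\Omega$ is closed, it vanishes by Lemma \ref{lem:W}(b). It follows that $d\iota_r\Omega=\mathcal L_r\Omega=0$. Also $\partial(\iota_r\Omega)/\partial\F^\alpha=\iota_rE'_\alpha=0$, because $E'$ does not contain $\omega$. Lemma \ref{lem:W}(b) now gives $\iota_r\Omega=0$. So $\Omega$ is invariant and free of $\omega$, as claimed.

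By Theorem \ref{th:top}(c), which is proved below, $\Omega=d\lambda+P$ with $\lambda\in\B^n$ and $P\in\Inv^{n+1}$. By Lemma \ref{lem:W}(b), $P=dC$ with $C\in\W^n$. Then $\lambda+C$ and $\lambda'$ have the same Euler-Lagrange forms, which gives \eqref{eq:L}.

Conversely, $\lambda$ and $f(Q)\,\vol$ are invariant Lagrangians, so their equations are conserved. They are algebraic, by Lemma \ref{lem:W}(c) for $\lambda$ and by direct variation for $f(Q)\,\vol$. For $C$ we have $E_i=0$ and $E_r=\partial P/\partial F^r$, and $DE_r=0$ by the Bianchi identity. A vector field $\xi$ gives $\delta\omega=\xi\lrcorner F+D(\xi\lrcorner\omega)$. The second term drops out on integration by parts. The first gives $(\xi\lrcorner F^r)\wedge E_r=\xi\lrcorner P$, which vanishes because $P$ is an $(n+1)$-form. So this system is conserved too.

When $f=0$, the form $DE_Q$ is a covariant wedge polynomial, so the system is strictly algebraic. Finally, $\Omega$ is determined by the forms $\partial\Omega/\partial\F^\alpha$, by Lemma \ref{lem:W}(a,b). This proves Theorem \ref{th:love}.

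\subsection{Decomposition}

Consider the odd derivation $K=\theta^i\,\partial/\partial\Theta^i$ on polynomials in $\theta,\Theta,F$. It commutes with $H$, so it preserves $\B$. By \eqref{eq:bianchi}, the derivation $DK+KD$ sends $\theta$ to $\theta$, $\Theta$ to $\Theta$ and $F$ to $0$. It thus counts the factors $\theta$ and $\Theta$, and their number is preserved by $D$. A closed element $\chi\in\B$ with $N>0$ such factors satisfies
\begin{equation}
\chi=\frac1N\,d(K\chi).
\end{equation}
The elements with $N=0$ form $\Inv$, on which $d$ vanishes. This proves Theorem \ref{th:top}(c) and gives an explicit primitive. In particular, only the summand $\Inv^n$ can have a nonzero integral over a closed manifold.

\paragraph{Counting.}
By the first fundamental theorem of invariant theory \citep{Weyl}, $\B=\B_+\oplus\B_-$. Here $\B_+$ is spanned by complete contractions with $\eta$, and $\B_-$ by those that also contain one $\epsilon$. The differential preserves this splitting. Appendix A shows that $\dim\B_+^k=b_k$ for $k\le n$.

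In an element of $\B_-$, each index of $\epsilon$ is the end of a chain of matrix factors. The chain ends either on a vector $e$ or $\tau$, or on another index of $\epsilon$. A chain of the first kind has degree at least one, with equality only for $e$. For a chain of the second kind only the antisymmetric part counts, so its degree is at least two, with equality only for $F$ and $Q^2$. Therefore $\B_-^k=0$ for $k<n$, and $\B^n_-$ is spanned by
\begin{equation}\label{eq:eps}
\epsilon\,(Q^2)^j\,F^{\,i}\,e^{\,n-2i-2j},\qquad 2i+2j\le n,
\end{equation}
where each factor is contracted directly with $\epsilon$.

None of these vanishes. To see this, number the flat indices from $1$ to $n$. Keep only $Q^{2l-1,2l-1}$ and $Q^{2l-1,2l}$ for $l\le j$, only $F^{2l-1,2l}$ for $j<l\le i+j$, and only the last $n-2i-2j$ of the $e^I$, together with the components related to these by symmetry. A single nonzero monomial survives. The forms \eqref{eq:eps} have different multidegrees, so they are independent. In the Riemann-Cartan case only $j=0$ occurs. In both cases $\dim\B^n_-=\ell_n$.

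The part $\Inv^n_-$ has dimension $\kappa_n$, being spanned by the Euler form, and $\Inv_-^{n+1}=0$. Theorem \ref{th:top}(c) gives
\begin{equation}\label{eq:minus}
\dim\Z^n_-=\kappa_n,\qquad \dim\Z_-^{n+1}=\ell_n-\kappa_n .
\end{equation}
The algebra $\Inv_+$ is freely generated by the $\tr F^{2j}$ with $j\le n/2$. For $k\le n+1$, the dimension $h_k$ of $\Inv^k_+$ is therefore the coefficient of $t^k$ in $\prod_j(1-t^{4j})^{-1}$. Theorem \ref{th:top}(c) gives
\[
\dim\Z_+^{k+1}=b_k-\dim\Z^k_++h_{k+1},\qquad k\le n ,
\]
with $\dim\Z_+^0=1$. This is the recursion solved by \eqref{eq:z}, so $\dim\Z^k_+=z_k$ for $k\le n+1$. With \eqref{eq:minus} and Theorems \ref{th:top} and \ref{th:love}, this proves Theorem \ref{th:count}.

\paragraph{Four and five dimensions.}
The bases of $\B^3$ and $\B^4_+$ are read off from Appendix A. The space $\B^3$ is spanned by $e\tau=e_I\wedge T^I$, $\tr Q\,\tr S$ and $\tr(QS)$. For $n=4$ the algebraic topological terms are thus exactly the combinations of
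\begin{equation}\label{eq:five}
\epsilon FF,\qquad \tr F^2,\qquad \tau\tau-eFe,\qquad (\tr S)^2,\qquad \tr S^2+2\tr(Q^2F).
\end{equation}
The first three are the Euler, Pontryagin and Nieh-Yan forms, and they are the only ones when $Q=0$. The last two are also known \citep{HKMM,VM}. What is new is that no other smooth function of $Q,T,R$ is topological.

A complement of $\Z^4_+$ in $\B^4_+$ is spanned by
\begin{equation}\label{eq:six}
eFe,\qquad eQ\tau,\qquad eQ^2e,\qquad \tr Q\;e\tau,\qquad \tr(Q^2F),\qquad \tr Q\,\tr(QS).
\end{equation}
For $n=5$, the differentials of these six forms are a basis of the algebraic topological terms.

\paragraph{The Nieh-Yan-like term.}
In any dimension the $(n-1)$-form $e^I\wedge\star T_I$ is dual to the trace of the torsion. It is nonzero and changes sign under a reflection of the frame. Since $\B_-^{n-1}=0$, it does not belong to $\B^{n-1}$. By Theorem \ref{th:top}(a), its differential equals no smooth function of $Q,T,R$. This proves the claim of \citep{Pollari} in every dimension, with or without nonmetricity. More generally, for $n=4$ and $Q=0$, the multiples of $e^I\wedge T_I$ are the only invariant algebraic three-forms whose differential is algebraic.

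The distinction matters when a coupling constant becomes a scalar field $\phi$, as proposed in \citep{Pollari}. Let $L$ be a covariant topological term of any finite order. Then the field equations of $\phi L$ are algebraic in $\phi,d\phi,Q,T,R$ if and only if $L\in\Z^n$. Indeed, the equation of $\phi$ is $L$ itself, so necessity is Theorem \ref{th:top}(b). Conversely, for $L\in\Z^n$, \eqref{eq:var} shows that up to an exact form
\[
\delta(\phi L)=\delta\phi\,L-d\phi\wedge\delta A^\alpha\wedge\frac{\partial L}{\partial\F^\alpha}.
\]

\section{Conclusions}

We have determined all the topological terms, and all the conserved field equations, that depend smoothly on curvature, torsion and nonmetricity. In the Riemann-Cartan case the rule that forbids the Hodge operator is no longer a postulate. The Lagrangians of Mardones and Zanelli, including their Chern-Simons forms, follow from the Noether identities and the requirement of first order equations. In the metric-affine case the corresponding statement holds when the metric equation is algebraic too. Otherwise the only further freedom is the function $f(Q)$.

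In four dimensions, Theorem \ref{th:love} with \eqref{eq:eps} and \eqref{eq:six} gives the general Lagrangian, up to the five terms \eqref{eq:five}:
\begin{multline*}
L=\underbrace{a_1\,\epsilon Fee}_{\text{Palatini}}+\underbrace{a_2\,eFe}_{\text{Holst}}
+\underbrace{a_3\,eQ\tau+a_4\tr Q\;e\tau}_{\text{torsion and nonmetricity}}\\
+\underbrace{a_5\tr(Q^2F)+a_6\,\epsilon FQ^2+a_7\tr Q\,\tr(QS)}_{\text{curvature and nonmetricity}}
+\underbrace{f(Q)\,\vol}_{\text{potential}} .
\end{multline*}
The equations are strictly algebraic exactly when the potential is a combination of $\epsilon e^4$, $\epsilon Q^2e^2$, $\epsilon Q^2Q^2$ and $eQ^2e$, which leaves eleven parameters. For $Q=0$ only the Palatini, Holst and cosmological terms remain.

The restriction to first order is essential. Terms with derivatives of the field strengths, such as the one of \citep{Pollari}, belong to infinite families. Likewise every algebraic Lagrangian has equations of at most second order in $e,\omega,Q$, so the larger class of second order theories considered in \citep{MRR} has no finite list, and we do not classify it. The number of degrees of freedom and the stability of the theories \eqref{eq:L} are separate questions that we have not addressed.

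\begin{appendices}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{}

We prove that $\dim\B^k_+=b_k$ for $k\le n$.

\begin{itemize}
\item STABLE RANGE.

A monomial of degree $k$ has at most $2k$ flat indices. By the second fundamental theorem \citep{Weyl}, the complete contractions of $2m$ indices with $\eta$ are linearly independent when $m\le n$. For $k\le n$ the only relations in $\B^k_+$ are therefore those due to the symmetries of the generators and to graded commutativity. So $\dim\B_+^k$ does not depend on $n\ge k$. In these degrees $\B_+$ is the free graded commutative algebra on the connected contractions that do not vanish by symmetry. Up to degree four these are
\begin{equation}\label{eq:conn}
\begin{gathered}
\tr Q;\qquad \tr S;\qquad e\tau,\ \ \tr(QS);\\
\tr F^2,\ \ \tr S^2,\ \ \tr(Q^2F),\ \ \tau\tau,\ \ eFe,\ \ eQ^2e,\ \ eQ\tau .
\end{gathered}
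\end{equation}

\item RIEMANN-CARTAN SERIES.

The matrix $F^j$ is symmetric for even $j$ and antisymmetric for odd $j$. The nonzero connected contractions are those of \citep{MZ}. For each $j\ge1$ there are three of degree $4j$, namely $\tr F^{2j}$, $eF^{2j-1}e$ and $\tau F^{2j-2}\tau$, and one of odd degree $2j+1$, namely $\tau F^{j-1}e$. This gives \eqref{eq:RC}.

\item METRIC-AFFINE SERIES.

The dimensions do not depend on the signature, and by stability we may compute them for the compact group $O(N)$ with $N\to\infty$. Let $V=\mathbb R^N$. The odd generators span $V\oplus S^2V$ and the even ones span $V\oplus S^2V\oplus\Lambda^2V$. Averaging the character over the group, the series $\sum_k(-x)^k\dim\B^k_+$ is the mean of
\[
\frac{\det_{V\oplus S^2V}(1-xg)}{\det_{V\oplus S^2V\oplus\Lambda^2V}(1-x^2g)} .
\]
Put $p_k=\tr g^k$. The traces of $g^k$ on $S^2V$ and $\Lambda^2V$ are $(p_k^2\pm p_{2k})/2$. The expression above is then
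\begin{equation}\label{eq:char}
\prod_{k\ge1}\exp\Big[\frac1k\Big(v_kp_k+\frac12m_kp_k^2\Big)\Big],
\end{equation}
where
\[
m_k=2x^{2k}-x^k,\qquad w_k=x^{2k}-x^k,\qquad v_k=w_k-\kappa_kx^{k/2}.
\]
As $N\to\infty$, the joint moments of the $p_k$ tend to those of independent Gaussian variables with mean $\kappa_k$ and variance $k$ \citep{DS,HR}. Each coefficient of $x$ in \eqref{eq:char} is a polynomial in finitely many $p_k$, so we may use these variables. The Gaussian mean of the $k$th factor is
\begin{equation}\label{eq:gauss}
(1-m_k)^{-1/2}\exp\frac{v_k^2+\kappa_k(2v_k+m_k)}{2k(1-m_k)} .
\end{equation}
For every $k$,
\[
1-m_k=(1-x^k)(1+2x^k),\qquad \frac{w_k^2}{1-m_k}=\frac{x^{2k}(1-x^k)}{1+2x^k}.
\]
For $k=2j$ and $y=x^j$,
\[
v_k^2+2v_k+m_k=w_k^2-2y(1-y)(1+2y+y^2-y^3).
\]
The terms $w_k^2$ produce the first fraction in $\gamma$. The remainder at $k=2j$ produces the second fraction in $\gamma(x^j)/2j$. The product of the factors \eqref{eq:gauss} is therefore \eqref{eq:MA}.

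\item EXPANSIONS.

From $\gamma(y)=-y-y^3+9y^4-17y^5+19y^6-39y^7+107y^8+\dots$ we get
\[
t\,B'_{\rm MA}/B_{\rm MA}=t+t^2+7t^3+29t^4+61t^5+85t^6+204t^7+597t^8+\dots
\]
and so
\begin{align*}
B_{\rm MA}&=1+t+t^2+3t^3+10t^4+22t^5+38t^6+81t^7+204t^8+\dots,\\
B_{\rm RC}&=1+t^3+3t^4+t^5+4t^7+10t^8+\dots
\end{align*}
The first five coefficients of $B_{\rm MA}$ agree with the direct count from \eqref{eq:conn}. The coefficients of $B_{\rm RC}$ agree with the list of \citep{MZ}, as tabulated in \citep{MRR}. Inserting these series in \eqref{eq:z} gives the table of Section II.
\end{itemize}
\end{appendices}

\end{document}
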